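\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,bbm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbbm{1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tp}{^{\mathsf T}}

\begin{document}

\title{Inventory Accumulation with Activity and Bending Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwynne, Kassel, Miller and Wilson (2016) encoded random planar maps decorated by a spanning tree with activity $y$ and bending parameter $z$ by an inventory accumulation model. They obtained a Brownian scaling limit in part of the parameter range, with a covariance that is explicit only when $y=0$ or $z=1$. We prove the scaling limit for all $y\ge0$ and $z>0$, and show that the correlation is $\min\{(y-z)/(z+1),1\}$. Hence for $y<2z+1$ the infinite maps converge in the peanosphere sense to Liouville quantum gravity decorated by $\mathrm{SLE}_\kappa$, where $\cos(4\pi/\kappa)=(z-y)/(z+1)$. The proof covers any number of products.
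\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{tree-decorated map} is a rooted planar map together with a spanning tree. Mullin's bijection \cite{Mul67} encodes it by a walk in a quadrant, or equivalently by a word of burgers and orders of two types. Sheffield \cite{She16} showed that weighting the orders which consume the \emph{freshest} burger gives the critical Fortuin--Kasteleyn (FK) model, and that the infinite-volume walk scales to a correlated Brownian motion. A Brownian motion with correlation $-\cos(4\pi/\kappa)$ encodes a $4/\sqrt\kappa$-Liouville quantum gravity cone decorated by a space-filling $\mathrm{SLE}_\kappa$ \cite{DMS21,GHMS17}. A limit theorem for the walk is therefore called convergence in the \emph{peanosphere sense}.

Gwynne, Kassel, Miller and Wilson \cite{GKMW18} extended this model to two parameters. An order consuming the freshest burger has weight $y$, and a burger of the same type as the freshest burger has weight $z$. On the map, $y$ weights the activity of the tree and $z$ the bending of its Peano curve. The FK model is the half-line $z=1$, $y\ge1$. The authors of \cite{GKMW18} proved a scaling limit for $y=0$ and for $y\le1\le z$. Unless $y=0$ or $z=1$, their covariance contains a constant that they do not evaluate. They left open both the value of $\kappa$ and the existence of a limit in the remaining range.

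Much more is now known when $z=1$: finite-volume limits \cite{GS17,GS15}, the fluctuations at the transition $y=3$ \cite{DHPW25}, and convergence in stronger topologies \cite{HY26,OAI26}. Mao and Zhou \cite{MZ16} extended Sheffield's theorem to $k$ types of burgers. None of these works allows bending, and we know of no progress on the two questions above.

\subsection*{Our contributions}

We answer both questions. The scaling limit exists for all $y\ge0$ and $z>0$. It is degenerate exactly when $y\ge 2z+1$, and otherwise
\begin{equation}\label{kappa}
\cos\frac{4\pi}{\kappa}=\frac{z-y}{z+1},\qquad \kappa\in(4,\infty).
\end{equation}
At $z=1$ this is the relation of Kassel and Wilson \cite{KW16}. We prove the theorem for $k$ types, and in the nondegenerate phase it holds uniformly over the initial inventory. We then compute the mean age of the freshest burger, which confirms a prediction of \cite{GKMW18} about unidentified symbols. We also show that \eqref{kappa} gives the exponent of the partition function of finite maps. We do not prove a scaling limit for finite maps.

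One step of the method resembles an argument of \cite{MZ16}. Sheffield's proof uses an ordering of stacks, which is unavailable for $k>2$. Mao and Zhou instead feed the same input to two stacks and find a relation that every step preserves: stacks that differ by one burger continue to do so. That particular relation fails under bending, because the extra burger can be duplicated many times. We find another one. If each instruction is given \emph{relative to the type of the freshest burger}, then the new burgers on any two stacks agree up to a relabeling of the types (Lemma~\ref{twin}). The age of the freshest burger thus becomes a stopping time for an i.i.d.\ sequence read backward. This lets us use Sheffield's optional stopping argument and the $k$-type covariance identity of \cite{MZ16}. We iterate that identity along the ancestors of the freshest burger, a decomposition related to the reduced walk of \cite{BLR17}.

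\medskip

Section~\ref{setup} defines the model and states the results. Section~\ref{covariance} computes the covariance, Section~\ref{tails} gives tail estimates, and Section~\ref{mainproof} proves the main theorem. Sections~\ref{age} and~\ref{finite} treat the freshest burger and finite maps.

\section{Model setup and the main theorem}\label{setup}

Fix $k\ge2$, and let the types be the elements of $\Z_k=\Z/k\Z$. A \emph{stack} is a left-infinite sequence of burgers. Its rightmost entry is the freshest burger, also called the \emph{top}. A burger is added on the right. An order of type $i$ removes the rightmost burger of type $i$, and does nothing if there is none.

Fix $p,q\in[-\frac1{k-1},1]$ with $|q|<1$, and put
\[
\lambda_u(j)=\frac{1-u}{k}+u\ind_{j=0},\qquad j\in\Z_k,\quad u\in\{p,q\}.
\]
The \emph{instructions} $\xi(n)=(\varepsilon(n),\eta(n))$, $n\in\Z$, are i.i.d. The sign $\varepsilon(n)$ is uniform on $\{\pm1\}$. The \emph{offset} $\eta(n)$ has law $\lambda_q$ given $\varepsilon(n)=1$, and law $\lambda_p$ given $\varepsilon(n)=-1$.

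A stack at time $m$ generates a \emph{run} as follows. Let $T(n-1)$ be the type of the top at time $n-1$. The symbol $Y(n)$ has type $T(n-1)+\eta(n)$. It is a burger if $\varepsilon(n)=1$ and an order otherwise. We write $\PP_S$ for the run from the stack $S$ at time $0$.

\begin{definition}
Let $(e_i)_{i\in\Z_k}$ be the standard basis of $\mathbb R^k$, let $\one=\sum_ie_i$, let $\Pi=I-\one\one\tp/k$, and let $v_i=\Pi e_i$. The \emph{inventory walk} is defined by
\[
Z_0=0,\qquad Z_n-Z_{n-1}=\varepsilon(n)\,e_{T(n-1)+\eta(n)},
\]
and by linear interpolation. The \emph{total count} is $\mathcal C_n=\one\cdot Z_n$, and the \emph{discrepancy} is $\mathcal D_n=\Pi Z_n$.
\end{definition}

The total count is the simple random walk with steps $\varepsilon(n)$. In a run started at time $m$, we call a burger \emph{new} if it is born after time $m$. We call an order \emph{unmatched} if it removes no new burger.

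\begin{definition}
Two runs started at time $m$ are \emph{twins} at time $n$ if their surviving new burgers have the same birth times, and the types of these burgers in the two runs differ by a common shift $c\in\Z_k$.
\end{definition}

\begin{lemma}\label{twin}
Start two runs at time $m$ from arbitrary stacks. Give them the same instructions, except that $\eta(m+1)$ may differ. Then they are twins at every time $n\ge m$. If a burger born at time $m+1$ survives at time $n$, then all the symbols of the two runs on $(m,n]$ differ by a common shift.
\end{lemma}

\begin{proof}
We use induction on $n$. If no new burger is present, the next step leaves either no new burger in both runs or exactly one in both. The runs are then twins, whatever the offsets.

Otherwise both tops are new and their types differ by $c$, so the types of the next symbols differ by $c$. If these symbols are burgers, the runs remain twins. If they are orders, a new burger of the requested type exists in both runs or in neither. In the first case the removed burgers have the same birth time, and in the second no new burger is removed. The shift $c$ changes only when no new burger is present, which gives the last claim.
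\end{proof}

Let $L_{m,n}\subset(m,n]$ be the set of birth times of the new burgers surviving at time $n$. By the lemma, $L_{m,n}$ is a function of $\xi(m+1),\dots,\xi(n)$ that does not involve $\eta(m+1)$, and $L_{m,n}=L_{m',n}\cap(m,n]$ for $m'\le m$. Each coordinate of $Z_n-Z_m$ is a number of surviving new burgers minus a number of unmatched orders. Hence
\begin{equation}\label{free}
|L_{m,n}|\ge \mathcal C_n-\mathcal C_m,\qquad\text{and}\qquad
\|Z_n-Z_m\|_1=\mathcal C_m-\mathcal C_n\ \text{ if } L_{m,n}=\varnothing.
\end{equation}

Say that $s$ \emph{survives at} $n$ if $s\in L_{s-1,n}$. By \eqref{free} and the recurrence of $\mathcal C$, almost surely infinitely many times survive at each $n$. The \emph{age of the freshest burger}
\[
J_n=\min\{j\ge1:L_{n-j,n}\neq\varnothing\}
\]
is therefore finite, and the last time surviving at $n$ is $n-J_n+1$. The \emph{chain of $n$} is the sequence $t_0=n$, $t_l=t_{l-1}-J_{t_{l-1}}$. We note that
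\begin{equation}\label{chain}
\text{if $s$ survives at $n$, then $s-1$ belongs to the chain of $n$.}
\end{equation}
Indeed, if $s\le t_l$ then $s$ survives at $t_l$, so either $s-1=t_{l+1}$ or $s\le t_{l+1}$.

A bi-infinite word $Y$ is \emph{driven by} $\xi$ if, for every $m$, its burgers not consumed by time $m$ form a stack, and $(Y(n))_{n>m}$ is the run from that stack.

\begin{proposition}\label{exist}
Almost surely there is a word driven by $\xi$, and it is unique up to a global shift of the types.
\end{proposition}

\begin{proof}
The top types of such a word must satisfy
\begin{equation}\label{toprule}
T(n)=T(n-J_n)+\eta(n-J_n+1),\qquad n\in\Z.
\end{equation}
For $m<n$, some $s\le m$ survives at $n$, and hence at $m$. By \eqref{chain}, the chains of $m$ and $n$ meet. So the edges $\{n,n-J_n\}$ form a tree on $\Z$, and \eqref{toprule} has a solution, unique up to an additive constant. Use it to define $Y$.

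If $s$ survives at $n$, start a run at time $s-1$ from a stack with top type $T(s-1)$. Its top types satisfy \eqref{toprule} on $[s,n]$, so its symbols agree with $Y$ there. Letting $s\to-\infty$ shows that $Y$ is driven by $\xi$.
\end{proof}

The \emph{stationary model}, with law $\PP$, is obtained by taking $T(0)$ uniform and independent of $\xi$. Then each $T(n)$ is uniform and independent of $\xi$. The stack at time $n$ is a function of $T(n)$ and $(\xi(m))_{m\le n}$, so it is independent of the later instructions.

For $q=0$ and $p\ge0$ this is the model of \cite{MZ16}. For $k=2$ it is the model of \cite{GKMW18}, as we now check. That paper starts from an i.i.d.\ word $X$ which also contains flexible orders, stale orders, duplicate burgers and opposite burgers, with probabilities $p_{\mathsf F}/2$, $p_{\mathsf S}/2$, $p_{\mathsf d}/2$, $p_{\mathsf e}/2$. Each of these symbols is \emph{identified} with an ordinary one by looking at the freshest burger. The signs and offsets of the identified word are i.i.d.\ instructions with $p=p_{\mathsf F}-p_{\mathsf S}$ and $q=p_{\mathsf d}-p_{\mathsf e}$, and they drive it. Its law is invariant under exchanging the two types, so it equals $\PP$ by Proposition~\ref{exist}. The weights are
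\[
y=\frac{1+p}{1-p}\in[0,\infty],\qquad z=\frac{1+q}{1-q}\in(0,\infty).
\]

\begin{theorem}[Main theorem, $k$ types]\label{main}
Let
\[
\alpha=\frac2{k-1}\Big(\frac{1-p}{1-q}-\frac1k\Big),\qquad
\Gamma=\frac1{k^2}\one\one\tp+\frac{\max\{\alpha,0\}}2\,\Pi .
\]
Under $\PP$, the process $(n^{-1/2}Z_{nt})_{t\in\mathbb R}$ converges in law, uniformly on compact sets, to a two-sided Brownian motion with covariance matrix $\Gamma$. If $\alpha\ge0$, the convergence for $t\ge0$ also holds under $\PP_{S_n}$, for every sequence of stacks $S_n$.
\end{theorem}

For $k=2$ we have $\alpha=2(z+1)/(y+1)-1$, and the theorem reads as follows.

\begin{theorem}[Main theorem, planar maps]\label{main2}
Let $k=2$. If $y<2z+1$, the limit $(B^0,B^1)$ satisfies
\[
\operatorname{Var}B^0_t=\operatorname{Var}B^1_t=\frac{z+1}{2(y+1)}|t|,\qquad
\operatorname{Cov}(B^0_t,B^1_t)=\frac{y-z}{2(y+1)}|t|.
\]
Thus the infinite map converges in the peanosphere sense, with $\kappa$ given by \eqref{kappa}. If $y\ge2z+1$, then $B^0=B^1$ is a Brownian motion with variance $|t|/4$.
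\end{theorem}

A second transition occurs on the line $y=z$, where $\kappa=8$. We write $J=J_0$.

\begin{theorem}\label{agethm}
Let $k=2$. Then $\E J=2z(y+1)/(z-y)$ if $y<z$, and $\E J=\infty$ otherwise.
\end{theorem}

A finite word is \emph{closed} if its burgers and orders are all matched with each other. For $k=2$, closed words of length $2n$ encode tree-decorated maps with $n$ edges. Read a closed word $x$ starting from an empty inventory. Let $a(x)$ count the orders that consume the freshest burger, and let $d(x)$ count the burgers placed on a top of their own type. The partition function is $W_n=\sum_xy^{a(x)}z^{d(x)}$, summed over closed words of length $2n$.

\begin{theorem}\label{finitethm}
If $0<y<2z+1$ and $\kappa$ is given by \eqref{kappa}, then
\[
W_n=\big(4(y+1)(z+1)\big)^n\,n^{-1-\kappa/4+o(1)}.
\]
\end{theorem}

The FK case of this exponent is due to Gwynne and Sun \cite{GS17}. Our interest is in $z\ne1$.

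\section{The covariance matrix and the critical value}\label{covariance}

Unless stated otherwise, constants may depend on $k,p,q$, but never on the initial stack.

\subsection{The freshest burger}

We have $L_{-J,0}=\{1-J\}$. So a run on $(-J,0]$ leaves one new burger, say of type $i$, and it has no unmatched order of type $i$. For $j\ne0$, let $A^j$ be its number of unmatched orders of type $i+j$. By Lemma~\ref{twin}, the vector $A=(A^j)$ depends only on the instructions. Put $|A|=\sum_jA^j$ and
\[
\chi=1+\E|A|,\qquad r(m)=\E[-\mathcal C_m;\,L_{0,m}=\varnothing].
\]

\begin{lemma}\label{first}
\begin{enumerate}
\item The offset $\eta(1-J)$ has law $\lambda_q$ and is independent of $(J,A)$.
\item We have $1\le\chi\le2$, $0\le r(m)\le1$ and $r(m)\to2-\chi$. Moreover, $\E A^j=(\chi-1)/(k-1)$ for $j\ne0$.
\item We have $\PP(J>m)=O(m^{-1/2})$, and $\PP(J>m)=o(m^{-1/2})$ if $\chi=2$.
\end{enumerate}
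\end{lemma}

\begin{proof}
(1) The event $\{J=m\}$ forces $\varepsilon(1-m)=1$. By Lemma~\ref{twin}, neither this event nor the value of $A$ on it involves $\eta(1-m)$.

(2) Since $\{J>m\}=\{L_{-m,0}=\varnothing\}$, the time $J$ is a stopping time for the instructions read backward. The simple random walk $V_j=\mathcal C_{-j}-\mathcal C_0$ satisfies $V_J=|A|-1$, and $V_j\ge0$ for $j<J$ by \eqref{free}. Optional stopping at $J\wedge m$ gives
\[
\E[1-|A|;\,J\le m]=\E[V_m;\,J>m]=r(m)\ge0.
\]
Thus $\E|A|\le1$, and the claims on $\chi$ and $r$ follow. The transition rule is invariant under all permutations of the types, and the old stack has no influence while a new burger survives. So $\E A^j$ is the same for all $j\ne0$.

(3) By reflection, the probability that $V$ stays nonnegative up to time $m$ and ends at $x\ge0$ is $\PP(V_m=x)-\PP(V_m=x+2)$. The sum over $x\le\delta\sqrt m$ telescopes. By the local limit theorem it is at most $(\delta^2+o(1))m^{-1/2}$. Also $\PP(J>m,\,V_m>\delta\sqrt m)\le r(m)/(\delta\sqrt m)$. Therefore
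\[
\limsup_{m\to\infty}\sqrt m\,\PP(J>m)\le\delta^2+(2-\chi)/\delta\qquad\text{for every }\delta>0.\qedhere
\]
\end{proof}

\subsection{Computation of \texorpdfstring{$\E_S[v_{T(n)}Z_n\tp]$}{the correlation with the top}}

The chain of $n$ cuts the past into \emph{pieces} $(t_l,t_{l-1}]$, $l\ge1$. Let $J^{(l)}$, $A_l$ and $\eta_l$ be the length, the vector of unmatched orders and the first offset of piece $l$. Since $J$ is a backward stopping time, these triples are i.i.d. By Lemma~\ref{first}, the sequence $(\eta_l)$ is independent of $(J^{(l)},A_l)_{l\ge1}$.

Let $K=K_n=\max\{l:t_l\ge0\}$ and $U_l=T(t_{l-1})$. In a run from time $0$, for $l\le K$,
\begin{equation}\label{piece}
U_l=U_{l+1}+\eta_l,\qquad
\Delta_l:=Z_{t_{l-1}}-Z_{t_l}=e_{U_l}-\sum_{j\ne0}A_l^je_{U_l+j}.
\end{equation}
Define
\[
\beta=\frac{\chi+k-2}{k(k-1)(1-q)},\qquad
w_S(m)=\E_S[v_{T(m)}Z_m\tp;\,L_{0,m}=\varnothing].
\]
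By \eqref{free}, $\|w_S(m)\|\le r(m)$.

\begin{lemma}\label{topcorr}
Uniformly in $S$, we have $\E_Sv_{T(n)}\to0$ and
\begin{align}
\sum_{m<n}|\E_Sv_{T(m)}|&\le\frac{\E[J\wedge n]}{1-|q|},\label{meanbound}\\
\E_S[v_{T(n)}Z_n\tp]&=\beta\Pi+o(1)+\mathcal R_n,\label{corr}
\end{align}
where $\mathcal R_n=\sum_{l\ge0}q^l\sum_{m=0}^n\PP(J^{(1)}+\dots+J^{(l)}=n-m)\,w_S(m)$.
\end{lemma}

\begin{proof}
The event $\{K=l,\,t_l=m\}$ is the intersection of $\{J^{(1)}+\dots+J^{(l)}=n-m\}$ and $\{L_{0,m}=\varnothing\}$. These two events involve disjoint sets of instructions. Let $\mathcal G$ be generated by $K$, by $(J^{(l)},A_l)_{l\le K}$, and by $\xi(1),\dots,\xi(t_K)$. Given $\mathcal G$, the offsets $\eta_1,\dots,\eta_K$ are then i.i.d.\ with law $\lambda_q$.

A sum of $l$ such offsets has law $\lambda_{q^l}$, and $\sum_j\lambda_{q^l}(j)v_{i+j}=q^lv_i$. Hence
\begin{equation}\label{decay}
\E_S[v_{T(n)}\mid\mathcal G]=q^Kv_{T(t_K)}.
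\end{equation}
Now $K_n$ has the law of the number of renewals by time $n$ in a renewal process with step $J$. So $K_n\to\infty$ in probability, and $\sum_{m<n}\PP(K_m=l)\le\E[J\wedge n]$ for each $l$. This proves the first two claims.

For \eqref{corr}, write $Z_n=Z_{t_K}+\sum_{l\le K}\Delta_l$. By \eqref{decay}, the first term contributes $\mathcal R_n$. For $l\le K$ we have $T(n)=U_l+\eta_1+\dots+\eta_{l-1}$. Given $\mathcal G$, these offsets are independent of $U_l$, and the law of $U_l$ is within total variation distance $|q|^{K-l+1}$ of uniform. Therefore
\[
\E_S[v_{T(n)}\Delta_l\tp\mid\mathcal G]
=q^{l-1}\Big(\Phi(A_l)+O\big(|q|^{K-l+1}(1+|A_l|)\big)\Big),
\]
where
\[
\Phi(A)=\frac1k\sum_{i\in\Z_k}v_i\Big(e_i-\sum_{j\neq0}A^je_{i+j}\Big)\tp .
\]
Since $\sum_iv_ie_i\tp=\Pi$ and $\sum_iv_i=0$, Lemma~\ref{first}(2) gives
\[
\E\Phi(A)=\frac1k\Big(1+\frac{\chi-1}{k-1}\Big)\Pi=(1-q)\beta\Pi.
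\]
This is the matrix form of the identity in \cite[Section~3.2]{MZ16}. We sum over $l\le K$ and apply dominated convergence, using $\E|A|\le1$ and $K_n\to\infty$. The sum tends to $\beta\Pi$, and the error bounds do not involve $S$.
\end{proof}

\subsection{The covariance matrix and the phase transition}

Given the run up to time $m$, with $T(m)=i$, the step $\zeta=Z_{m+1}-Z_m$ has mean and second moment
\[
\frac{q-p}2\,v_i\qquad\text{and}\qquad \frac1kI+\frac{p+q}2\Big(e_ie_i\tp-\frac1kI\Big).
\]
By Lemma~\ref{topcorr}, $T(m)$ is asymptotically uniform. Expanding $Z_{m+1}Z_{m+1}\tp$, using \eqref{corr} and summing over $m$, we obtain uniformly in $S$
\begin{equation}\label{second}
\E_S[Z_nZ_n\tp]=n\Big(\frac1kI+(q-p)\beta\Pi\Big)+o(n)+\frac{q-p}2\sum_{m<n}(\mathcal R_m+\mathcal R_m\tp).
\end{equation}
In the sum $\sum_{m<n}\mathcal R_m$, the coefficients of each $w_S(m)$ have absolute values adding up to at most $1/(1-|q|)$. So the last term of \eqref{second} is $O(\sum_{m<n}r(m))$.

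\begin{proposition}\label{moments}
There is a constant $C$ such that $\E_S|Z_n|^2\le Cn$ for all $S$ and $n$. If $\chi=2$, then $\alpha\ge0$ and, uniformly in $S$,
\[
\E_SZ_n=o(\sqrt n),\qquad \E_S[Z_nZ_n\tp]=n\Gamma+o(n).
\]
\end{proposition}

\begin{proof}
The first bound follows from \eqref{second} and $r\le1$. Suppose $\chi=2$. Then $\E[J\wedge n]=o(\sqrt n)$ by Lemma~\ref{first}(3), and \eqref{meanbound} bounds the mean. Also $r(m)\to0$ and $\beta=1/((k-1)(1-q))$, so \eqref{second} gives
\[
\frac1n\E_S[Z_nZ_n\tp]\to\frac1{k^2}\one\one\tp+\frac\alpha2\Pi.
\]
The limit is positive semidefinite, so $\alpha\ge0$.
\end{proof}

\section{Tail estimates}\label{tails}

Let $M_n=\max_{0\le m\le n}|Z_m|$ and $N_n=\#\{0\le m<n:L_{0,m}=\varnothing\}$.

\begin{lemma}\label{tail}
There are $C_1,C_2>0$ such that $\PP_S(M_n>x\sqrt n)\le C_1e^{-C_2x}$ for all $S$, $n\ge1$ and $x>0$.
\end{lemma}

\begin{proof}
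Let $u=2\sqrt{Cn}$, with $C$ as in Proposition~\ref{moments}. Then $\PP_S(|Z_m|>u)\le1/4$ for all $S$ and $m\le n$. The strong Markov property at the first time $|Z|$ exceeds $2u$ gives
\[
\tfrac34\,\PP_S(M_n>2u)\le\PP_S(|Z_n|>u)\le\tfrac14.
\]
The steps have length one, so repeating this gives $\PP_S(M_n>j(2u+1))\le3^{-j}$ for all $j\ge1$.
\end{proof}

In particular $\E_S|Z_n-Z_m|^4=O((n-m)^2)$. By Kolmogorov's criterion, the rescaled walks are tight, both under $\PP$ and under any sequence $\PP_{S_n}$. All powers of $M_n/\sqrt n$ are uniformly integrable.

\begin{lemma}\label{renewal}
The times $m\ge0$ with $L_{0,m}=\varnothing$ form a renewal set, which contains $m$ with probability $\PP(J>m)$. Moreover $\E N_n^2=O(n)$.
\end{lemma}

\begin{proof}
For $m<m'$, the sets $L_{0,m}$ and $L_{0,m'}$ are both empty exactly when $L_{0,m}$ and $L_{m,m'}$ are. The latter two depend on disjoint sets of instructions. This gives the renewal property. Hence $\E N_n^2\le2(\sum_{m<n}\PP(J>m))^2$, which is $O(n)$ by Lemma~\ref{first}(3).
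\end{proof}

\section{Proof of the main theorem}\label{mainproof}

\subsection{The case \texorpdfstring{$\chi<2$}{chi<2}}

In this subsection we work in the stationary model.

\begin{lemma}\label{collapse}
If $\chi<2$, then $n^{-1/2}\max_{0\le m\le n}|\mathcal D_m|\to0$ in $L^2$.
\end{lemma}

\begin{proof}
Consider the chain of any fixed time $t_0$. The types $U_l$ form a stationary irreducible random walk on $\Z_k$, independent of the i.i.d.\ vectors $A_l$. By \eqref{piece} and the ergodic theorem, almost surely
\begin{equation}\label{lln}
\mathcal C_{t_0}-\mathcal C_{t_l}=(2-\chi)l+o(l),\qquad \mathcal D_{t_0}-\mathcal D_{t_l}=o(l).
\end{equation}
The law of these two sequences does not depend on $t_0$.

Let $s$ be the last time in $(-\infty,0]$ that survives at $n$. By \eqref{chain}, $s-1$ lies in the chain of $n$ and in the chain of $0$, say at positions $l$ and $l'$. We have $L_{s-1,n}=\{s\}\cup L_{0,n}$ and
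\[
|L_{0,n}|=\sum_i\Big(Z^i_n-\min_{0\le m\le n}Z^i_m\Big)\le2kM_n.
\]
By \eqref{free}, both $\mathcal C_n-\mathcal C_{s-1}$ and $\mathcal C_0-\mathcal C_{s-1}$ are at most $1+3kM_n$. Lemma~\ref{tail} and the first part of \eqref{lln} show that $l/\sqrt n$ and $l'/\sqrt n$ are tight. The second part of \eqref{lln} then gives
\[
\mathcal D_n=(\mathcal D_n-\mathcal D_{s-1})-(\mathcal D_0-\mathcal D_{s-1})=o(\sqrt n)
\]
in probability. Tightness and uniform integrability from Section~\ref{tails} complete the proof.
\end{proof}

\begin{lemma}\label{super}
If $\chi<2$, then $\alpha<0$.
\end{lemma}

\begin{proof}
Let $w(m)$ be the average of $w_S(m)$ over the stationary stack. Then $\operatorname{tr}(\Pi w(m))=\E[v_{T(m)}\cdot\mathcal D_m;\,L_{0,m}=\varnothing]$. By the Cauchy--Schwarz inequality and Lemmas~\ref{renewal} and~\ref{collapse},
\[
\sum_{m<n}|\operatorname{tr}(\Pi w(m))|\le\E\Big[N_n\max_{m\le n}|\mathcal D_m|\Big]=o(n).
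\]
Average \eqref{second} over $S$, multiply by $\Pi$ and take the trace. This yields
\[
\E|\mathcal D_n|^2=n(k-1)\Big(\frac1k+(q-p)\beta\Big)+o(n).
\]
The left side is $o(n)$ by Lemma~\ref{collapse}. Therefore
\[
\frac{p-q}{1-q}=\frac{k-1}{\chi+k-2}>\frac{k-1}k,
\]
which says that $\alpha<0$.
\end{proof}

Together with Proposition~\ref{moments}, this proves
\[
\chi=2\iff\alpha\ge0.
\]
If $\alpha<0$, Theorem~\ref{main} now follows from $Z_n=\mathcal D_n+\mathcal C_n\one/k$, Lemma~\ref{collapse}, stationarity and Donsker's theorem.

\subsection{The case \texorpdfstring{$\chi=2$}{chi=2}}

Fix $\theta\in\mathbb R^k$, $t>0$ and a large integer $b$. Put $m=\lfloor tn/b\rfloor$ and $\gamma=t\,\theta\tp\Gamma\theta/2$. Taylor's formula, Proposition~\ref{moments} and Lemma~\ref{tail} give
\[
\limsup_{n\to\infty}\,\sup_S\Big|\E_Se^{i\theta\cdot Z_m/\sqrt n}-\Big(1-\frac\gamma b\Big)\Big|=O(b^{-3/2}).
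\]
We apply this to $b$ consecutive blocks, using the Markov property. Uniformly in $S$, the characteristic function of $Z_{bm}/\sqrt n$ at $\theta$ is within $O(b^{-1/2})+o(1)$ of $(1-\gamma/b)^b$. Since $|tn-bm|\le b$, letting $b\to\infty$ gives
\[
\sup_S\big|\E_Se^{i\theta\cdot Z_{tn}/\sqrt n}-e^{-\gamma}\big|\to0.
\]
By the Markov property again, the increments over finitely many disjoint intervals converge to independent Gaussians, uniformly in $S$. With tightness, this proves the convergence under $\PP_{S_n}$. For the stationary model, condition on the stack at time $-jn$ for a fixed integer $j$, which may be taken arbitrarily large. This proves Theorems~\ref{main} and~\ref{main2}. \qed

\section{The age of the freshest burger}\label{age}

From now on $k=2$, so each $A_l$ is a number. Let $H_n=Z^0_n-Z^1_n$ and $\sigma_l=(-1)^{U_l}$. Piece $l$ contributes $1-A_l$ to $\mathcal C$ and $\sigma_l(1+A_l)$ to $H$. Under $\PP$, the signs $\sigma_l$ form a stationary Markov chain independent of $(J^{(l)},A_l)_{l\ge1}$, and $\E\sigma_l\sigma_{l'}=q^{|l-l'|}$. By Theorem~\ref{main}, $H$ scales to a Brownian motion with variance $\alpha_+=\max\{\alpha,0\}$. Note that $\alpha-1=2(z-y)/(y+1)$.

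\begin{proof}[Proof of Theorem~\ref{agethm}]
Suppose first that $\E J<\infty$. Wald's identities for $V_J=A-1$ give $\E A=1$ and $\E(A-1)^2=\E J$. The sequence $\sigma_l(1+A_l)$ is a square-integrable function of a uniformly ergodic Markov chain. It therefore satisfies the central limit theorem, with variance
\[
\E(1+A)^2+8\sum_{j\ge1}q^j=\E J+4z.
\]
For the chain of $0$, its partial sums are $H_0-H_{t_l}$, and $-t_l/l\to\E J$. So Theorem~\ref{main} shows that the same variance equals $\alpha_+\E J$. Hence $\alpha>1$ and $\E J=4z/(\alpha-1)$, which is the stated formula.

It remains to show that $\E J=\infty$ implies $\alpha\le1$. Use the chain of $n$, and note that $\E K=o(n)$ by the elementary renewal theorem. With $\tau_l=\max\{t_l,0\}$, set
\[
c_l=\mathcal C_{\tau_{l-1}}-\mathcal C_{\tau_l},\qquad
h_l=H_{\tau_{l-1}}-H_{\tau_l}-2\sigma_l\ind_{l\le K}.
\]
For $l\le K$ we have $h_l=\sigma_l(A_l-1)$. For $l=K+1$ we can apply \eqref{free}, and later terms vanish. In every case $|h_l|\le|c_l|$. Optional stopping for the backward simple random walk gives $\sum_l\E c_l^2=n$.

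Let $\mathcal F_l$ be generated by $T(n)$, $t_l$ and the instructions after time $t_l$. Then $\sigma_l$ is $\mathcal F_{l-1}$-measurable. The word up to time $t_{l-1}$ is determined by $\sigma_l$ and the instructions not yet revealed, and changing $\sigma_l$ exchanges the two types. Thus
\[
\E[h_l\mid\mathcal F_{l-1}]=\sigma_l\,\psi(t_{l-1})\ind_{l\le K+1}
\]
for a deterministic function $\psi$ with $|\psi(m)|\le\E|1-A|+r(m)\le3$.

The centered variables $\tilde h_l=h_l-\E[h_l\mid\mathcal F_{l-1}]$ are orthogonal. Indeed, for $l<l'$, the variable $\tilde h_{l'}$ vanishes outside the $\mathcal F_{l'-1}$-measurable event $\{l'\le K+1\}$, and on this event $\tilde h_l$ is determined by $\mathcal F_{l'-1}$. Hence $\|\sum_l\tilde h_l\|_2\le\sqrt n$. Moreover
\[
H_n-\sum_l\tilde h_l=\sum_{l\le K+1}\sigma_l\big(\psi(t_{l-1})+2\ind_{l\le K}\big).
\]
The coefficients on the right are bounded. They depend only on the lengths of the pieces, so they are independent of the signs. This sum therefore has second moment $O(\E K+1)=o(n)$. We conclude that $\E H_n^2\le n+o(n)$, and so $\alpha\le1$.
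\end{proof}

The second statement below was predicted in \cite[Section~1.3]{GKMW18} for words with stale orders and duplicate burgers.

\begin{corollary}
If $y<z$, then
\[
\PP(L_{0,n}\ne\varnothing\text{ for all }n\ge1)=\frac{z-y}{2z(y+1)}.
\]
In this case, almost surely only finitely many symbols of the word $X_1X_2\cdots$ of \cite{GKMW18} cannot be identified within that word.
\end{corollary}

\begin{proof}
The renewal set of Lemma~\ref{renewal} has expected size $\E J$, so it equals $\{0\}$ with probability $1/\E J$. This gives the formula.

Consider the event that $X_m$ is an ordinary burger and $L_{m-1,n}\ne\varnothing$ for all $n\ge m$. Given that $X_m$ is a burger, the second condition depends only on the instructions after time $m$, which are independent of $X_m$. So the event has positive probability. By ergodicity it occurs for some $m\ge1$. By induction, every later symbol then finds an identified freshest burger born at or after time $m$, and is itself identified.
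\end{proof}

\section{Finite maps}\label{finite}

Let $0<y<2z+1$, $\mu=\kappa/4$ and $Q=[0,\infty)^2$. The word $Y(1)\cdots Y(2n)$ is closed exactly when $Z$ stays in $Q$ up to time $2n$ and $Z_{2n}=0$. Call this event $F_n$.

\begin{proposition}\label{closed}
Uniformly in $S$, we have $\PP_S(F_n)=n^{-1-\mu+o(1)}$.
\end{proposition}

\begin{proof}
\emph{Brownian estimates.} Let $P_t(x,x')$ be the transition density of the limiting Brownian motion killed on leaving $Q$. A linear map turns it into standard Brownian motion in a wedge of angle $4\pi/\kappa=\pi/\mu$. In polar coordinates, the killed density in this wedge is \cite{BS97}
\[
\frac{2\mu}{\pi t}\,e^{-(\varrho^2+\varrho'^2)/2t}\sum_{j\ge1}I_{j\mu}(\varrho\varrho'/t)\sin(j\mu\phi)\sin(j\mu\phi'),
\]
where $I_\nu$ is the modified Bessel function. Using this series when $\varrho\varrho'\le t$, and the free density otherwise, we get
\begin{equation}\label{heat}
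P_t(x,x')\le Ct^{-1}(|x||x'|/t)^\mu e^{-c|x-x'|^2/t}.
\end{equation}
Let $G=(1,2)^2$. For $x,x'$ in the cone spanned by $G$ with $|x|,|x'|\le10\sqrt t$, we also have
\begin{equation}\label{heatlow}
P_t(x,x')\ge ct^{-1}(|x||x'|/t)^\mu.
\end{equation}
This follows from the first term of the series when $|x||x'|/t$ is small, and from positivity and compactness otherwise.

Fix an integer $R\ge2$. For $x\in Q$ and an integer $s$, put
\[
\mathcal P\varphi(x)=\E_S\Big[\varphi\big(x+Z_{(R-1)s}/\sqrt s\big);\ x+Z_m/\sqrt s\in Q\text{ for all }m\le(R-1)s\Big].
\]
By Theorem~\ref{main} and Lemma~\ref{tail}, $\mathcal P\varphi(x)\to\int P_{R-1}(x,x')\varphi(x')\,dx'$ as $s\to\infty$, uniformly in $S$ and in bounded $x$. This holds if $\varphi$ is continuous with polynomial growth, or is the indicator of a square. Below, $c$ and $C$ do not depend on $R$.

\emph{Upper bound.} Let $f(x)=1+|x|^\mu$ and $g(x)=(1+|x|)^{-\mu-3}$. We claim that for $s\ge s_0(R)$, all $S$ and all $x\in Q$,
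\begin{equation}\label{lyap}
\mathcal P[f(\cdot/\sqrt R)](x)\le CR^{-\mu/2}f(x),\qquad
\mathcal Pg(x)\le CR^{-1-\mu/2}g(x/\sqrt R).
\end{equation}
Write $u=|x|/\sqrt R$. For $u\le1$, both bounds follow from \eqref{heat} and the convergence above, since $\int|x'|^\mu g(x')\,dx'<\infty$. For $u>1$, the first bound follows by dropping the constraint and applying Lemma~\ref{tail}.

For the second bound with $u>1$, split the Brownian integral at $|x'|=|x|/2$. The inner part is at most $CR^{-1-\mu/2}u^\mu e^{-cu^2}$. The outer part is at most $g(x/2)\le CR^{-(\mu+3)/2}u^{-\mu-3}$. This proves the bound for $u\le\Lambda$, for any fixed $\Lambda$, once $s$ is large. Finally, Lemma~\ref{tail} gives $\mathcal Pg(x)\le g(x/2)+C_1e^{-C_2u/2}$, which suffices for $u>\Lambda$ if $\Lambda=\Lambda(R)$ is large. This proves \eqref{lyap}.

Let $s_j=s_0R^j$, and let $\ell$ be maximal with $s_\ell\le n/2$. We iterate the first bound in \eqref{lyap} along the times $s_0,\dots,s_\ell$. It shows that $Z$ stays in $Q$ up to time $s_\ell$ with probability at most $C'(CR^{-\mu/2})^\ell$, where $C'$ depends on $s_0$. Similarly, the second bound and induction on $j$ show that, from any stack and any lattice point $x\in Q$, the probability of staying in $Q$ for $s_j$ steps and ending at $0$ is at most $C'(CR^{-1-\mu/2})^jg(x/\sqrt{s_j})$. Applying these estimates to the first and last $s_\ell$ steps gives
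\[
\PP_S(F_n)\le C'^2(C^2R^{-1-\mu})^\ell.
\]
Since $\ell=\log n/\log R+O(1)$ and $R$ is arbitrary, the upper bound follows.

\emph{Lower bound.} Take $s_0$ large and even. We require the walk to stay in $Q$, to lie in $\sqrt{s_j}\,G$ at times $s_j$ and $2n-s_j$ for all $j\le\ell$, and to end at $0$. By \eqref{heatlow}, whatever the current stack, each outward stage has conditional probability at least $cR^{-\mu/2}$. Each inward stage has conditional probability at least $cR^{-1-\mu/2}$.

The middle stage lasts between $2s_\ell$ and $4Rs_\ell$ steps. By Theorem~\ref{main}, its probability is bounded below in terms of $R$. The first and last $s_0$ steps can be prescribed at a cost depending only on $s_0$, since all four steps have positive probability and the parity is correct. So $\PP_S(F_n)\ge c'(c^2R^{-1-\mu})^\ell$ with $c'=c'(R,s_0)>0$, and the lower bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finitethm}]
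A burger of the top type has probability $z/(2z+2)$, and one of the other type has probability $1/(2z+2)$. For orders the same holds with $y$ in place of $z$. Give a closed word $x$ of length $2n$ the normalized weight $y^{a(x)}z^{d(x)}/(4(y+1)(z+1))^n$, and let $\widetilde W_n$ be the total normalized weight.

Call $x$ \emph{primitive} if it has no nonempty proper closed prefix. Let $\omega_n$ be the total normalized weight of primitive words of length $2n$. For such a word, probability and normalized weight differ only in the factor for the first letter. By the symmetry between the two types,
\[
\PP_S\big(Y(1)\cdots Y(2n)\text{ is primitive}\big)=\frac{z+1}2\,\omega_n.
\]
These events are disjoint and require $\varepsilon(1)=1$, so $\sum_n\omega_n\le1/(z+1)<1$. By Proposition~\ref{closed}, $\omega_n\le C_\delta n^{-1-\mu+\delta}$ for each $\delta\in(0,1)$.

A closed word is a product of primitive words, and its weight is the product of their weights. If there are $j$ factors, one of them has length at least $2n/j$. Hence
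\[
\widetilde W_n\le\sum_{j\ge1}j\,(z+1)^{1-j}\,C_\delta\,(n/j)^{-1-\mu+\delta}=O(n^{-1-\mu+\delta}).
\]
Conversely, enclosing a closed word between a burger and an order of the same type gives a primitive word. So $\widetilde W_n\ge\omega_n\ge c\inf_S\PP_S(F_{n-1})$, and Proposition~\ref{closed} gives the matching lower bound.
\end{proof}

\end{document}
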